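\documentclass{appolb}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exact results on the dynamical generation of hadronic resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hadronic loops can turn one seed state into several propagator poles. We prove three results on this mechanism for the resummed one-loop propagator, all valid at arbitrary coupling. (i) For a non-derivative coupling to two pions, we find the exact region of resonance masses and widths that force a stable state below threshold, for Gaussian and multipole cutoffs and arbitrary heavier channels. The $f_0(500)$ lies in this region. (ii) With constant vertices and a Gaussian cutoff $\Lambda\geq1$ GeV, no choice of bare mass and couplings yields both $a_0(1450)$ and a second-sheet $a_0(980)$. (iii) We derive an identity that counts the second-sheet poles of the Gaussian model for any number of channels, arbitrary masses and derivative couplings. It also counts the poles on the other adjacent sheets for equal-mass channels with a common vertex.
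\end{abstract}

\section{Introduction}
There are more light scalar mesons than the $q\bar q$ picture accommodates. One explanation is \emph{dynamical generation}: a seed state that couples strongly to two-meson channels acquires companion poles \cite{beveren,tornqvist,boglione}. This raises three questions. When is a companion unavoidable? When is it impossible? How many poles can one seed produce?

Wolkanowski \cite{source} studied the first two numerically. A toy model fitted to the $f_0(500)$ gave a stable state for the cutoffs $\Lambda=1$ and $2$ GeV (see also Ref.~\cite{e38}), while a model of $a_0(1450)$ with constant vertices gave no $a_0(980)$. Later fits with derivative couplings and softer cutoffs produced the $a_0(980)$ \cite{a0} and the $K_0^*(800)$ \cite{kappa}. Reference~\cite{a0} concluded from its fits that derivative couplings are necessary.

Several analytic results are known. Achasov and Kiselev \cite{achasov} determined the first-sheet poles in terms of the couplings and the Breit--Wigner mass. In algebraic models without a dispersive loop, a resonance is accompanied by a virtual or bound state \cite{tornqvist,zheng}, and Zheng \cite{zheng} stressed that such a state is spurious for the $f_0(500)$. Xiao and Zhou \cite{xiao} solved Friedrichs models with particular rational form factors and showed that form factors, including exponential ones, generate further poles at weak coupling.

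In this paper we treat the relativistic dispersive model at arbitrary coupling. We first turn the two findings of Ref.~\cite{source} into theorems on the whole space of couplings and bare masses, and then answer the third question. All statements refer to the resummed one-loop propagator. The decimal bounds in the proofs are values of elementary functions, rounded in the safe direction.

\section{Method}
Channel $i$ contains two mesons with masses $m_i\geq m_i'>0$. Let $s_i^\pm=(m_i\pm m_i')^2$ and $\delta_i=m_i^2-m_i'^2$, with $s_1^+<s_2^+<\dots$. For $\Im s>0$ we use principal square roots and define
\begin{equation}
\rho_i=\frac{\sqrt{s-s_i^+}\sqrt{s-s_i^-}}{s}\ ,\qquad
q_i=4k_i^2=s-s_i^+-s_i^-+\frac{\delta_i^2}{s}\ .
\end{equation}
The inverse propagator $D=s-M_0^2-\Pi$ is
\begin{equation}
D(s)=s-M_0^2+\sum_i\frac1\pi\int_{s_i^+}^\infty\frac{w_i(t)\,dt}{t-s}\ ,\qquad
w_i=p_i(s)^2\rho_i\,F(q_i)\ .
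\label{D}
\end{equation}
The vertex $p_i$ is a real polynomial. It is a constant $g_i$ in Ref.~\cite{source} and linear for derivative couplings. Unless stated otherwise, the cutoff function is Gaussian:
\[
F(q)=e^{-2k^2/\Lambda^2}=e^{-aq}\ ,\qquad a=1/(2\Lambda^2)\ .
\]
Continuing from below through the real axis just above $s_n^+$ gives
\begin{equation}
D_n=D-2iW_n\ ,\qquad W_n=w_1+\dots+w_n\ ,\qquad \Im s>0\ .
\end{equation}
Thus $D_1$ describes the second sheet. A resonance is a zero $z=(M+i\Gamma/2)^2$ of $D_n$, the complex conjugate of the pole usually quoted.

Equation~(\ref{D}) gives $\Im D>0$ for $\Im s>0$. Hence
\begin{equation}
\Im D_n>0\quad\text{wherever}\quad \Im s>0\ \text{ and }\ \Re W_n\leq0\ .
\label{barrier}
\end{equation}
Below threshold $D$ increases from $-\infty$. The number $N_b$ of first-sheet poles there is therefore $1$ if $D(s_1^+)>0$ and $0$ otherwise \cite{achasov}. We call such a pole a stable state, although it is a tachyon if it lies at $s<0$.

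For one channel with unit vertex, define
\begin{equation}
L(s)=\frac1\pi\int_{s^+}^\infty\frac{\rho F\,dt}{t-s}\ ,\qquad
G(s)=L(s^+)-L(s)+2i\rho F\ .
\end{equation}
We need representations of $G$ in which the phases are explicit.

\emph{Equal masses.} Put $\mu=4m^2$, $q=s-\mu$ and $\rho_\mu=\sqrt q/\sqrt{q+\mu}$. Then $G=qK$ with
\begin{equation}
K(q)=2iv(q)-\frac1\pi\int_0^\infty\frac{v(t)\,dt}{t-q}\ ,\qquad
v(q)=\frac{F(q)}{\sqrt q\sqrt{q+\mu}}\ .
\label{K}
\end{equation}
Write $q=\mu\sinh^2(\vartheta/2)$, where $\vartheta=\xi+i\varphi$, $\xi>0$ and $0<\varphi<\pi$. For $F=1$ the integral is elementary and $K=v\,(\vartheta+i\pi)/\pi$. For $F=e^{-aq}$, Eq.~(\ref{K}) gives $\partial_a(e^{aq}K)=e^{aq}\tau_\mu(a)$, where
\[
\tau_\mu(b)=\frac1\pi\int_0^\infty\frac{e^{-bt}\,dt}{\sqrt{t(t+\mu)}}>0\ .
\]
Integrating over $a$, we find that $G$ equals
\begin{equation}
H_\mu(q)=e^{-aq}\left[\frac{\rho_\mu}{\pi}(\vartheta+i\pi)+q\int_0^a e^{bq}\tau_\mu(b)\,db\right].
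\label{H}
\end{equation}
Since $\mu\cosh\xi=|q|+|q+\mu|$, we have
\begin{equation}
\xi\leq\ln\Big(2+\frac{4|q|}{\mu}\Big)\ ,\qquad
\tau_\mu(b)\leq\frac1\pi\ln\Big(2+\frac{4}{b\mu}\Big)\ .
\label{logs}
\end{equation}
The second bound follows from the first by Jensen's inequality, because $\pi\tau_\mu(b)=\int_0^\infty be^{-bt}\vartheta(t)\,dt$.

\emph{Unequal masses.} Let $\langle\cdot\rangle$ be the uniform average over $4m'^2\leq\mu\leq4m^2$. From $2\sqrt s=\sqrt{q+4m^2}+\sqrt{q+4m'^2}$ we get $\rho=\langle\rho_\mu(q)\rangle$ for $\Im s>0$, $|s|>\delta$. Furthermore,
\[
\frac{dq(t)/dt}{q(t)-q(s)}=\frac1{t-s}+\frac1{t-\delta^2/s}-\frac1t\ .
\]
Integrate this against $\rho F/\pi$ and subtract the result at $s=s^+$. This gives $G=\langle H_\mu\rangle+L(\delta^2/s)-L(s^-)$. With $u=\delta^2/t$ it becomes
\begin{equation}
G(s)=\langle H_\mu(q)\rangle+\int_0^{s^-}\left[\frac1{s-u}-\frac1{s^+-u}\right]d\omega(u)\ ,
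\label{G}
\end{equation}
where $d\omega=\rho F\,\delta^2dt/(\pi t^2)$ is a positive measure. Finally, $s\geq q+s^+$ above threshold, so $\langle\tau_\mu\rangle\leq\tau_{s^+}$.

\section{Results and discussion}
\subsection{The stable state in the toy model for $f_0(500)$}
The interaction $S\phi^2$ gives one equal-mass channel with a constant vertex. We enlarge this model to
\begin{equation}
D(s)=s-M_0^2+g^2L(s)+\int\frac{d\nu(t)}{t-s}\ ,\qquad
F(q)=e^{-aq}\prod_{j=1}^{J}\frac1{1+\lambda_jq}\ ,
\label{toy}
\end{equation}
with $a\geq0$, $\lambda_j>0$ and $F\not\equiv1$. Here $\nu$ is any positive measure supported above $4m^2$ with $\int d\nu/t<\infty$. It represents heavier channels or mixing with heavier seeds. The phase $\arg F$ is continued from the value $0$ at $q>0$.

\begin{theorem}
Let $z=(M+i\Gamma/2)^2$ with $M+i\Gamma/2=2m\cosh\frac{\xi+i\varphi}{2}$, $\xi>0$, $0<\varphi<\pi$. If
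\begin{equation}
(\pi+\varphi)\cot\varphi\leq\xi\coth\xi\ ,
\label{crit}
\end{equation}
then every model (\ref{toy}) with a second-sheet pole at $z$ and $\arg F\geq-3\pi/2$ at that pole has a stable state. If (\ref{crit}) fails, then for every sufficiently large Gaussian cutoff there is a model with a pole at $z$ and no stable state.
\end{theorem}

\begin{proof}
With $q=z-\mu$, the pole equation reads
\[
\frac{D(\mu)}{q}+1+\int\frac{d\nu(t)}{(t-\mu)(t-z)}=g^2K(q)\ .
\]
Its imaginary part gives
\begin{equation}
D(\mu)\,\frac{\Im q}{|q|^2}\geq-g^2\Im K(q)\ ,
\label{thr}
\end{equation}
with equality if $\nu=0$. It suffices to show $\Im K<0$.

By (\ref{barrier}), $\Re(\rho F)>0$ at the pole. As $0<\arg\rho<\pi/2$ and $\arg F\geq-3\pi/2$, this forces $\arg(\rho F)>-\pi/2$. Hence $-3\pi/2<\arg v<0$. If $\arg v\leq-\pi/2$, then $\Re v\leq0$, and $\Im K<0$ follows at once from (\ref{K}).

Otherwise $-\pi/2<\arg v<\arg F<0$. By partial fractions, multiplying $F$ by $(1+\lambda q)^{-1}$ replaces $K$ by
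\[
\frac{1}{1+\lambda q}\left[K+\frac\lambda\pi\int_0^\infty\frac{v(t)\,dt}{1+\lambda t}\right].
\]
Apply this $J$ times to $K=H_\mu/q$. The result is $v(\vartheta+i\pi)/\pi$ plus terms with phases in $[\arg F,0]$, whose imaginary parts are non-positive. Now $v=2F/(\mu\sinh\vartheta)$, and (\ref{crit}) is equivalent to $\arg(\vartheta+i\pi)\leq\arg\sinh\vartheta$. The phase of $v(\vartheta+i\pi)$ therefore lies in $(-\pi/2,\arg F]$, and $\Im K<0$.

If (\ref{crit}) fails, then $\Im K>0$ for $F=1$. Also $\Im(qK)>0$, since $\rho_\mu$ and $\vartheta+i\pi$ lie in the first quadrant. By (\ref{H}) both inequalities persist for small $a>0$. Take $\nu=0$ and $g^2=\Im q/\Im(qK)$, and fix $M_0^2$ by $D(\mu)=g^2qK-q$, which is real. Then $z$ is a pole, and equality in (\ref{thr}) gives $D(\mu)<0$.
\end{proof}

Condition (\ref{crit}) holds for all
\[
400\leq M\leq480\ \text{MeV}\ ,\qquad \Gamma/2\geq250\ \text{MeV}\ ,\qquad 135\leq m\leq140\ \text{MeV}\ .
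\]
To see this, let $S=\sum_\pm|M\pm2m+i\Gamma/2|$. Then $\cosh(\xi/2)=S/(4m)$ and $\cos(\varphi/2)=2M/S$. These elliptic coordinates are monotonic in each of $M$, $\Gamma$ and $m$. The smallest $\xi$ occurs at $(M,\Gamma/2,m)=(400,250,140)$ MeV and exceeds $2.37$. The smallest $\varphi$ occurs at $(480,250,135)$ MeV and exceeds $1.07$. The left side of (\ref{crit}) decreases with $\varphi$, so it is below $2.31$.

This region contains the pole $441-272i$ MeV of Caprini \emph{et al.} \cite{caprini} with its errors. At that pole the condition on $\arg F$ holds for every Gaussian cutoff $\Lambda\geq0.16$ GeV. For the function $F=(1+k^2/\Lambda^2)^{-2}$ of Ref.~\cite{e38} it holds for every $\Lambda$. The unobserved stable state of Ref.~\cite{source} thus survives all these changes of the cutoff and the addition of any heavier channels.

\subsection{The scalar--isovector sector with constant vertices}
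We now take the channels $i=1,2,3$ to be $\pi\eta$, $K\bar K$ and $\pi\eta'$. Units are powers of GeV, and $(m_\pi,m_K,m_\eta,m_{\eta'})=(0.138,0.496,0.548,0.958)$. Reference~\cite{source} fixed the couplings by the extended Linear Sigma Model. We leave them free.

\begin{theorem}
Let the vertices be arbitrary real constants, let $M_0^2$ be arbitrary, and let $\Lambda\geq1$. Suppose that $D_3$ vanishes at $z=(M+i\Gamma/2)^2$ with $1.40\leq M\leq1.50$ and $0<\Gamma\leq0.28$. Then $D_1$ has no zero $z'$ with $0.85\leq\Re z'\leq1.05$ and $0<\Im z'\leq0.15$.
\end{theorem}

The excluded window contains all second-sheet resonances with mass $0.93$--$1.02$ and width up to $0.14$. The two windows contain the poles $1.450-0.135i$ and $0.969-0.045i$ fitted in Ref.~\cite{a0}.

\begin{proof}
Suppose that both zeros exist. Write $z=X+iY$, $z'=X'+iY'$ and $\chi=\arg(z-X')$. Then $1.94\leq X\leq2.25$, $Y\leq0.42$ and $\tan\chi\leq0.392/0.8904$, so $0<\chi\leq0.415$. The real-linear functional
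\[
\mathcal L[f]=\Im\big(e^{-i\chi}f(z)\big)+\sin\chi\,\Re f(z')
\]
annihilates $f=1$ and $f=s$. The bare mass therefore drops out of the equation $\Im(e^{-i\chi}D_3(z))+\sin\chi\Re D_1(z')=0$, which becomes
\begin{equation}
\sum_{i=1}^3g_i^2A_i+\sin\chi\sum_{j=2}^3g_j^2\big[L_j(s_j^+)-\Re L_j(z')\big]=0\ .
\label{sum}
\end{equation}
Here $A_1=\mathcal L[G_1]$ and $A_j=\Im(e^{-i\chi}G_j(z))$ for $j=2,3$.

Both square brackets are non-negative. For $j=3$ this follows from $X'<s_3^+$. For $j=2$ the function $L_2(s_2^+)-\Re L_2$ is non-negative on the real axis, by monotonicity below threshold and by (\ref{H}) above it. It is bounded and harmonic, hence non-negative in the upper half-plane. The couplings cannot all vanish, so (\ref{sum}) is contradicted once we show that every $A_i>0$.

Write $q=q_i(z)=x+iy$. In each channel
\[
0<x\leq q_i(2.25)\leq\hat x\ ,\qquad 0<y\leq0.42\ ,\qquad |q|\geq q_i(X)\geq q_i(1.94)\ .
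\]
The resulting bounds are listed in Tab.~\ref{tab}. We estimate the terms of (\ref{G}) and (\ref{H}) in turn.

\emph{The integral over $u$.} It is absent for $K\bar K$. For $\pi\eta$, let $0\leq u\leq s_1^-$, $h=X-u$ and $h'=X'-u$. Then $h'\geq0.68$ and $h'/h<0.55$, so
\begin{equation}
\frac{\mathcal L[(s-u)^{-1}]}{\sin\chi}
=\frac{h'}{h'^2+Y'^2}-\frac{2h-h'}{h^2+Y^2}
\geq\frac{0.95-0.80}{h'}>0\ .
\label{Lu}
\end{equation}
For $\pi\eta'$ the integrand is a negative multiple of $(z-s_3^+)/(z-u)$. The phase of this ratio lies in $(0,\chi]$ provided that
\[
(X-s_3^+)(X-u)\geq(X-X')(s_3^+-u)\ .
\]
The worst case is $u=0$, where the condition reads $(X-s_3^+)^2\geq s_3^+(s_3^+-X')$. The left side exceeds $0.54$ and the right side is below $0.43$. So the integral over $u$ contributes non-negatively to each $A_i$.

\emph{The point $z'$ in the $\pi\eta$ channel.} Let $q'=q_1(z')=x'+iy'$. Then $0.30\leq x'\leq0.49<x$ and $0<y'\leq0.15$, so $y'\leq\arg q'\leq0.5$. For every $\mu$ in the average we have $\arg\rho_\mu\leq0.25$ and $\xi\geq0.96$. Also $\varphi\leq0.5$, because $\sqrt\mu\,e^{\vartheta/2}=\sqrt{q'}+\sqrt{q'+\mu}$. Since $\arctan(0.96/3.65)>0.25$, the first term of $H_\mu(q')$ has its phase in $(-ay',\pi/2)$ and so has positive real part. In the second term, $\Re(q'e^{-i(a-b)y'})\geq x'$. Hence
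\[
e^{ax}\Re H_\mu(q')\geq x'\int_0^ae^{bx}\tau_\mu(b)\,db\ .
\]

\emph{The integral over $b$.} At $z$ we use
\[
\Im\big(qe^{-i\chi}e^{-i(a-b)y}\big)\geq\Im(qe^{-i\chi})-|q|y(a-b)\ .
\]
For $\pi\eta$, the first term combines with the contribution of $z'$ to give $\mathcal L[q_1]=\delta_1^2\mathcal L[1/s]$, which is positive by (\ref{Lu}). For $\pi\eta'$ it is positive because $\arg q>\arg(z-s_3^+)>\chi$. For $K\bar K$ it equals $(s_2^+-X')\sin\chi\geq-0.03$. Put $\epsilon=0.03$ for $K\bar K$ and $\epsilon=0$ otherwise. Since $a\leq1/2$, we obtain $e^{ax}A_i\geq P_i-Q_i$ with
\begin{align*}
P_i&=\frac1\pi\Big\langle\Im\big[e^{-i(\chi+ay)}\rho_\mu(\vartheta+i\pi)\big]\Big\rangle\ ,\\
Q_i&=\int_0^{1/2}e^{b\hat x}\,\tau_{s^+}(b)\big[\epsilon+0.42|q|(\tfrac12-b)\big]\,db\ .
\end{align*}

\emph{Lower bound on $P_i$.} Both $\chi+ay$ and $\arg\rho_\mu$ lie in $[0,0.625]$. For the latter, use $\arg\rho_\mu\leq\frac12\arg q$ and $\sin\arg q\leq0.42/0.48$. Therefore
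\[
P_i\geq\langle|\rho_\mu|f_\mu\rangle\ ,\qquad
f_\mu=0.81-0.187\,\xi\leq\cos0.625-\frac\xi\pi\sin0.625\ .
\]
We have $r\leq|\rho_\mu|\leq1$, where $r$ is a lower bound on $[|q|/(|q|+4m_i^2)]^{1/2}$. By (\ref{logs}), $f_\mu$ can be negative only for $\pi\eta$. There $\xi<4.52$, so $(1-r)f_\mu\geq-0.01$. Jensen's inequality gives
\[
\langle\xi\rangle\leq\ln\big(4|q|+2\langle\mu\rangle\big)-\langle\ln\mu\rangle\leq\hat\xi\ .
\]
Thus
\begin{equation}
P_i\geq r\,(0.81-0.187\,\hat\xi)-0.01\ .
\label{P}
\end{equation}

\emph{Upper bound on $Q_i$.} Take $\ell\geq\ln(2+8/s^+)$ and $E\geq e^{\hat x/2}$. For $b\leq1/2$, Eq.~(\ref{logs}) gives $\pi\tau_{s^+}(b)\leq\ell-\ln2b$, and convexity gives $e^{b\hat x}\leq1+2b(E-1)$. Integration yields
\begin{equation}
Q_i\leq\epsilon\,\frac{2\ell(1+E)+3+E}{8\pi}+0.42|q|\,\frac{6\ell(2+E)+22+5E}{144\pi}\ .
\label{Q}
\end{equation}
Table~\ref{tab} shows that $P_i>Q_i$ in all three channels.
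\end{proof}

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
 & $\pi\eta$ & $K\bar K$ & $\pi\eta'$\\
\midrule
$s^+,\ s^-$ & $0.4706,\ 0.1681$ & $0.9841,\ 0$ & $1.2012,\ 0.6724$\\
range of $\mu$ & $0.0762$--$1.2012$ & $0.9841$ & $0.0762$--$3.6711$\\
$\langle\ln\mu\rangle$ & $-0.630$ & $-0.016$ & $0.383$\\
\midrule
$\hat x$ & $1.647$ & $1.266$ & $0.736$\\
bounds on $|q|$ & $1.34$--$1.70$ & $0.95$--$1.34$ & $0.48$--$0.85$\\
$r,\ \hat\xi$ & $0.72,\ 2.72$ & $0.70,\ 2.01$ & $0.34,\ 1.59$\\
$\ell,\ E$ & $2.95,\ 2.28$ & $2.32,\ 1.89$ & $2.16,\ 1.45$\\
\midrule
$P_i\geq$ & $0.20$ & $0.29$ & $0.16$\\
$Q_i\leq$ & $0.18$ & $0.13$ & $0.06$\\
\bottomrule
\end{tabular}
\caption{Kinematic constants, the bounds used in the proof of Theorem 2, and the values that follow from Eqs.~(\ref{P}) and (\ref{Q}).}
\label{tab}
\end{table}

No refit of the model of Ref.~\cite{source} within its cutoff range can therefore produce both poles. For $\Lambda\geq1$ GeV this proves the need for energy-dependent vertices that Ref.~\cite{a0} inferred from fits, and it uses no branching ratios. The theorem makes no claim about softer cutoffs or about an $a_0(980)$ on another sheet.

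\subsection{The number of poles generated by one seed}
We return to Eq.~(\ref{D}) with a Gaussian cutoff, finitely many channels and non-zero polynomial vertices. We treat two cases:
\begin{itemize}
\item[(a)] $n=1$, with arbitrary masses and $p=p_1$;
\item[(b)] any $n$, with $m_i=m_i'$ and $p_i=g_ip$ for all $i\leq n$.
\end{itemize}
The channels $i>n$ are unrestricted. Let $p$ have degree $d$ and real non-zero roots $\alpha_j$, of which $d_-$ are negative. We write $s^\pm$ and $\delta$ for the values in the first channel.

In both cases $W_n$ has no zeros for $\Im s>0$. Its phase is
\begin{equation}
\Phi(s)=2\sum_{j=1}^d\arg(s-\alpha_j)+\arg\bar\rho-a\Big(1-\frac{\delta^2}{|s|^2}\Big)\Im s\ ,
\label{Phi}
\end{equation}
where $\bar\rho$ is a positive combination of $\rho_1,\dots,\rho_n$ and $0<\arg\bar\rho<\pi$. By (\ref{barrier}), each complex zero of $D_n$ satisfies $|\Phi-2\pi k|<\pi/2$ for one integer $k$, which we call its \emph{label}. A zero is \emph{principal} if $0\leq k\leq d$.

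Equation~(\ref{Phi}) shows that $k<0$ requires $\Im s>3\pi\Lambda^2$, and that $k>d$ requires $|s|<\delta^2/(\pi\Lambda^2)$. For $\pi\eta$ and $\Lambda=1$ GeV these bounds are about $9.4$ and $0.025$ GeV$^2$. The resonances of physical interest are thus principal.

For real $s>s^+$ we have
\[
\Im D_n(s)=\sum_{i>n}w_i\,\theta(s-s_i^+)-\sum_{i\leq n}w_i\,\theta(s-s_i^+)\ .
\]
This is the difference of partial widths familiar from second-sheet poles (see, \emph{e.g.}, Ref.~\cite{oller}). It is negative just above $s^+$. It has finitely many sign changes $t_1<\dots<t_V$, since $e^{as}\Im D_n$ is analytic between thresholds, analytic in the momentum at each threshold, and meromorphic at infinity. All $t_j$ exceed $s_n^+$, so $D_n(t_j)=\Re D(t_j)$. Define
\begin{equation}
I=\frac{1+(-1)^V}{2}+\sum_{j=1}^V(-1)^{j-1}\sgn\Re D(t_j)\ .
\end{equation}
This integer depends only on the partial widths and the running mass on the physical axis.

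\begin{theorem}
Assume that $D_n$ has no real zero outside $(s^-,s^+)$. If $\delta>0$, assume also $D(s^-)<0$. Let $N$ be the number of principal zeros of $D_n$ and $N_r$ the number of its zeros in $(s^-,s^+)$, both with multiplicity. Then
\begin{equation}
2N+N_r+N_b=2d+2+c+I\ ,\qquad
c=\begin{cases}0\ ,&\delta=0\ ,\\ 2d_-+1\ ,&\delta>0\ .\end{cases}
\label{count}
\end{equation}
The remaining zeros with $\Im s>0$ are simple. There is exactly one for each label $k<0$ and, if $\delta>0$, exactly one for each label $k>d$.
\end{theorem}

The first assumption excludes borderline parameters for which a pole sits on a cut. The second excludes a first-sheet pole at or below the pseudothreshold.

\begin{proof}
As in Levinson's theorem we use the argument principle, but on a contour adapted to $\Phi$. Put $\Phi_k=(2k+\frac54)\pi$ and consider
\[
\Omega=\{\Im s>0\ ,\ \ \varepsilon<|s|<R\ ,\ \ \Phi_{-1}<\Phi<\Phi_d\}
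\]
for small $\varepsilon$ and large $R$. On the real axis $0\leq\Phi\leq(2d+1)\pi$, so both real segments belong to the boundary. We indent them above the real zeros of $D_n$.

By (\ref{Phi}), the circle $|s|=R$ contributes two short arcs next to the real axis, on which $\Phi$ is monotonic. The same is true of $|s|=\varepsilon$ if $\delta>0$. If $\delta=0$, the whole small semicircle contributes. The rest of the boundary consists of level curves of $\Phi$ on which $\Re W_n<0$. There $\Im D_n>0$ by (\ref{barrier}), so their shape is irrelevant.

On the real axis, $\Im D_n\leq0$ for $s<0$ and $\Im D_n\geq0$ for $0<s<s^-$, while $D_n$ is real on $(s^-,s^+)$. On a stretch where $D_n$ stays in the upper or lower half-plane, we may deform it to $+i$ or $-i$ without changing the winding number. With this convention, $\arg D_n$ changes as follows along the positively oriented boundary.

\begin{enumerate}
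\item On the left arc of $|s|=R$, $D_n=-2iW_n(1+o(1))$, and $\Phi$ rises from $\Phi_{-1}$ to $2\pi d$. The change is $(2d+1)\pi$.

\item If $\delta=0$, then $W_n\propto s^{-1/2}$ dominates on the small semicircle, and $D_n$ turns from $-i$ to the positive real axis. The change is $\pi/2$.

If $\delta>0$, then $W_n$ is exponentially large on the left small arc, where $\Phi$ rises from $2\pi(d-d_-)$ to $\Phi_d$. This gives $(2d_-+1)\pi$. On the right small arc $W_n$ is exponentially small, so $D_n$ stays near $D(0)<0$. Both ends lie in the upper half-plane, so this arc gives nothing. Arriving at $D_n(s^-)=D(s^-)<0$ gives $\pi/2$.

In either case the change is $(c+\frac12)\pi$.

\item The indentations above the real zeros give $-\pi N_r$.

\item At $s^+$, $D_n$ passes from the real value $D(s^+)$ into the lower half-plane. The change is $\pi/2-\pi N_b$.

\item At $t_j$, $D_n$ crosses the real axis, upwards for odd $j$ and downwards for even $j$. This gives $(-1)^{j-1}\pi\sgn\Re D(t_j)$. On the right arc of $|s|=R$, $D_n=s+O(1)$ has positive real part and ends in the upper half-plane. This gives $\pi$ if $V$ is even and $0$ otherwise. The total is $\pi I$.
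\end{enumerate}
These changes add up to $2\pi N$, which proves (\ref{count}).

For the other labels use the region $\Phi_{k-1}<\Phi<\Phi_k$. Its boundary consists of level curves and two arcs. The arcs lie on $|s|=R$ if $k<0$ and on $|s|=\varepsilon$ if $k>d$. On the left arc $W_n$ dominates and $\Phi$ rises by $2\pi$. On the right arc $\Re D_n$ has a fixed sign and both ends lie in the upper half-plane. The winding number is one.
\end{proof}

We close with three consequences.

\emph{One channel.} Here $I=1$. For the toy model of Ref.~\cite{source},
\[
2N+N_r+N_b=3
\]
for all $M_0$, $g\neq0$ and $\Lambda$ with $D(4m^2)\neq0$. A resonance with $M\Gamma\leq3\pi\Lambda^2$ is therefore the only one in that range. It has exactly one real companion, either virtual or stable. This establishes the pattern observed in Ref.~\cite{source} and extends the three-pole count of Refs.~\cite{tornqvist,zheng} to the full loop.

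Each power of $s$ in the vertex raises the count for equal masses by two, which makes room for one more resonance. The count does not depend on the overall strength of the coupling, also for unequal masses. Under the assumptions of Theorem 3, a companion such as the $K_0^*(800)$ of Ref.~\cite{kappa} may recede from the physical region as the coupling is reduced, but the total number of poles stays fixed.

\emph{Several equal-mass channels with constant vertices.} For $j>i$ the ratio $w_j/w_i\propto\rho_j/\rho_i$ increases with $s$. Hence $V\leq1$, and (\ref{count}) gives $N\leq1$. However strong the couplings, no adjacent sheet carries two resonances with $M\Gamma\leq3\pi\Lambda^2$.

\emph{The scalar--isovector model with constant vertices.} Let $f(u)=u/(1-u/s)$. For $j=2,3$ and $s>s_j^+$,
\[
2s^2\frac{d}{ds}\ln\frac{w_j}{w_1}
=f(s_j^+)+f(s_j^-)-f(s_1^+)-f(s_1^-)+2a(\delta_j^2-\delta_1^2)\ .
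\]
Since $f$ is superadditive and $f'\geq1$, this is at least $s_2^+-s_1^+-s_1^--\delta_1^2/\Lambda^2$, which is positive for $\Lambda\geq0.5$ GeV. There is then at most one point $t_1$ at which the $\pi\eta$ width equals the sum of the other two. If there is none, the second-sheet count (\ref{count}) is $4$. Otherwise it is $4$ for
\[
M_0^2<t_1-\Re\Pi(t_1)
\]
and $2$ for the opposite inequality. This is the exact condition for an additional pair of poles on the sheet of the $a_0(980)$. Critical couplings of this kind were located numerically, for other vertices, in Ref.~\cite{a0}.

\begin{thebibliography}{99}
\bibitem{beveren} E.~van Beveren \emph{et al.}, Z. Phys. C \textbf{30}, 615 (1986).
\bibitem{tornqvist} N.~A.~T\"ornqvist, Z. Phys. C \textbf{68}, 647 (1995); N.~A.~T\"ornqvist and M.~Roos, Phys. Rev. Lett. \textbf{76}, 1575 (1996).
\bibitem{boglione} M.~Boglione and M.~R.~Pennington, Phys. Rev. D \textbf{65}, 114010 (2002).
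\bibitem{source} T.~Wolkanowski, \emph{Dynamical generation of hadronic resonances}, arXiv:1410.7022.
\bibitem{e38} F.~Giacosa and T.~Wolkanowski, Mod. Phys. Lett. A \textbf{27}, 1250229 (2012).
\bibitem{a0} T.~Wolkanowski, F.~Giacosa and D.~H.~Rischke, Phys. Rev. D \textbf{93}, 014002 (2016).
\bibitem{kappa} T.~Wolkanowski, M.~So\l tysiak and F.~Giacosa, arXiv:1512.01071.
\bibitem{achasov} N.~N.~Achasov and A.~V.~Kiselev, Phys. Rev. D \textbf{70}, 111901 (2004).
\bibitem{zheng} H.~Q.~Zheng, arXiv:hep-ph/0304173.
\bibitem{xiao} Z.~Xiao and Z.-Y.~Zhou, arXiv:1608.00468; arXiv:1608.06833.
\bibitem{caprini} I.~Caprini, G.~Colangelo and H.~Leutwyler, Phys. Rev. Lett. \textbf{96}, 132001 (2006).
\bibitem{oller} J.~A.~Oller, arXiv:2403.00135.
\end{thebibliography}

\end{document}
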